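\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\ea}{{\rm E}(A)}
\newcommand{\ai}{{\rm AI}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Which states can be reached by automorphisms?]{Which states can be reached from a given state by automorphisms compatible with a group action?}
\author{Claude}
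\date{Autonomous unpublished manuscript}

\begin{abstract}
For an outer action $\alpha$ of a countable amenable group $G$ on a simple separable unital infinite-dimensional C$^*$-algebra $A$ we show that every action of $G$ on a properly infinite injective von Neumann algebra with separable predual is, up to a cocycle, the weak closure of $\alpha$ in some covariant representation. This representation is unique up to an asymptotically inner cocycle automorphism of $(A,\alpha)$. The same holds for amenable actions of arbitrary countable groups on such von Neumann algebras. When $A\rtimes_\alpha G$ is nuclear, this classifies all separable covariant representations. Uniqueness is deduced from a conjugacy criterion for actions of locally compact groups on arbitrary separable C$^*$-algebras, which requires neither nuclearity nor injectivity and contains an equivariant form of the theorem of Kishimoto, Ozawa and Sakai. For a large class of type III representations, mutual reachability by elementary unital completely positive maps is shown to imply reachability by an automorphism. Every flow on a properly infinite injective von Neumann algebra with separable predual is shown to have a cocycle perturbation that restricts to an approximately inner flow on a prescribed weak* dense simple separable C$^*$-subalgebra.
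\end{abstract}

\maketitle

\section{Introduction}

For a C$^*$-algebra $A$ let $\ea$ be the set of all maps $x\mapsto\sum_{i=1}^na_i^*xa_i$ with $a_i\in A$ and $\sum a_i^*a_i=1$. Magajna \cite[Theorem 3.4]{M} proved that a state $\rho$ is a weak* limit of states $\omega\circ\psi$, $\psi\in\ea$, exactly when $\|\rho|J\|\leq\|\omega|J\|$ for all ideals $J$. On a simple algebra, therefore, these irreversible operations lead from any state to any other. For reversible operations the problem is more delicate, since an automorphism cannot change the von Neumann algebra $\pi_\omega(A)''$. Powers \cite{P} discovered that for UHF algebras this is the only obstruction, if states are considered up to quasi-equivalence. His theorem was extended in \cite{Br}, \cite{K4}, \cite{K5} and \cite{FKK}. Kishimoto, Ozawa and Sakai \cite{KOS} proved it for pure states on all simple separable C$^*$-algebras, and Giordano and Ng \cite{GN} for properly infinite representations of all simple separable unital nuclear C$^*$-algebras.

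A quantum system usually comes with an action $\alpha$ of a group $G$ of symmetries or time translations, which the operations should respect. An invariant state, or more generally a covariant representation $\pi$, then has a finer invariant: the action of $G$ on $\pi(A)''$, up to cocycle conjugacy. Is this invariant complete, and which values does it take? Ogata \cite{O} answered the first question for type I factor states and on-site actions of finite groups on spin chains, where the invariant is the class in $H^2(G,\mathbb{T})$ that labels symmetry protected phases. For the trivial group the second question is answered by Mar\'echal's refinement \cite{Ma} of Glimm's theorem. Covariant versions of Glimm's theorem are known for product type actions of compact groups \cite{BKR} and for product type automorphisms \cite{N}, and Kishimoto has studied in depth the type I covariant representations for abelian groups (\cite{K2}, \cite{K3}, \cite{K4}). Here both questions are answered for all outer actions of countable groups on simple separable C$^*$-algebras with nuclear crossed product.

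In Section 2 we consider an arbitrary action of a locally compact group on a separable C$^*$-algebra. Theorem \ref{crit} says that two covariant representations which generate the same von Neumann algebra $\crr$ differ by a unitary of $\crr$ and an asymptotically inner cocycle automorphism if and only if each is a weak limit of conjugates of the other by unitaries of $\crr$. For nuclear $A$ and trivial $G$ a criterion of this kind is \cite[Theorem 4.1]{FKK}, which is applied in \cite{GN} to representations that are approximately unitarily equivalent in norm. The proof in \cite{KOS} depends on Haagerup's approximate diagonals, hence on the injectivity of $\crr$. Our proof uses no amenability of $A$, $\crr$ or $G$.

The main result, Theorem \ref{main}, is proved in Section 3. {\em Let $\alpha$ be an outer action of a countable group $G$ on a simple separable infinite-dimensional C$^*$-algebra $A$. Let $\theta$ be an action of $G$ on a properly infinite von Neumann algebra $\crr$ with separable predual, such that $\crr\rtimes_\theta G$ is injective. Then $A$ has an embedding onto a weak* dense subalgebra of $\crr$ which carries $\alpha$ to a cocycle perturbation of $\theta$. The embedding and the cocycle are unique up to a unitary of $\crr$ and an asymptotically inner cocycle automorphism of $(A,\alpha)$.} Thus each outer action contains every amenable properly infinite W$^*$-dynamical system, and contains it essentially once. The algebra $A$ need not be nuclear, $\crr$ need not be a factor and $\theta$ need not be outer.

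In Section 4 we take $G$ trivial and return to the question of \cite{M}. We extend the theorem of Powers to injective representations of all separable C$^*$-algebras and compute the distance between orbits of factor states. We also show that, if $\crr$ absorbs a Powers factor, two weak* dense representations in $\crr$ that can be reached from each other by maps in $\ea$ are conjugate by an automorphism, even if $\crr$ is not injective. In Section 5 the existence part of the main theorem is applied to flows, in particular to modular groups.

The intertwining argument in Section 2 follows the pattern of \cite{P} and \cite{KOS}, with cocycle automorphisms understood as in \cite{Sz}. Lemma \ref{lift} uses the convexity argument familiar from quasicentral approximate units \cite{Ar}; related liftings of central sequences appear in \cite{Sa}, \cite{KiR} and \cite{AK}. The approximations in Section 3 are equivariant versions of the Voiculescu type arguments of \cite{KP} and \cite{CGNN}; compare \cite{GS} for actions on Kirchberg algebras.

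{\em All C$^*$-algebras (other than ideals, hereditary subalgebras and crossed products) and their representations are unital. The algebra $A$ is always separable, $G$ is a second countable locally compact group, and $\crr$ is a von Neumann algebra on a separable Hilbert space $\h$.}

\section{The case of general von Neumann algebras}

Standard facts about operator algebras will be taken from \cite{KR} and \cite{T}. Let $\alpha$ be a point-norm continuous action of $G$ on $A$. For $f\in L^1(G)$ put $\alpha_f=\int f(g)\alpha_g\,dg$. A {\em covariant representation} $P=(\pi,U)$ consists of a representation $\pi$ of $A$ and a strongly continuous unitary representation $U$ of $G$ on the same space, with $\pi\circ\alpha_g=\Ad U_g\circ\pi$. For a unitary $w$ we write $wPw^*=(w\pi(\cdot)w^*,wUw^*)$.

The covariant representations on $\h$ form a Polish space under strong convergence of each $\pi(a)$ and strong convergence of $U_g$, uniformly on compact subsets of $G$. Since the weak and the strong operator topology agree on unitaries, weak convergence defines the same topology.

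Let $\ai(A,\alpha)$ be the set of all pairs $\gamma=(\beta,b)$, where $\beta$ is an automorphism of $A$ and $b=(b_g)_{g\in G}$ is a family of unitaries in $A$, such that
$$\beta(a)=\lim_{t\to\infty}v_tav_t^*\ \ (a\in A)\qquad\mbox{and}\qquad b_g=\lim_{t\to\infty}v_t\alpha_g(v_t^*)$$
for some norm continuous path $(v_t)_{t\geq0}$ of unitaries in $A$ with $v_0=1$. Both limits are in norm, and the second is uniform on compact sets. Then $b$ is a continuous $\alpha$-cocycle and $\beta\alpha_g\beta^{-1}=\Ad b_g\circ\alpha_g$. Such pairs are the {\em asymptotically inner cocycle automorphisms} of $(A,\alpha)$. Taking products and adjoints of paths shows that they form a group with the product $(\beta,b)(\beta',b')=(\beta\beta',\beta(b')b)$. This group acts on covariant representations from the right by
$$(\pi,U)\circ(\beta,b)=(\pi\circ\beta,\ \pi(b)U),$$
and the action commutes with unitary conjugation. For trivial $G$ we obtain the group $\ai(A)$ of asymptotically inner automorphisms with paths starting at $1$.

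We will need three lemmas.

\begin{lemma}\label{rd}If $y$ is a contraction in a von Neumann algebra $\cn$ and $\xi$ is a unit vector, then $\inf_w\|w\xi-y\xi\|^2\leq1-\|y\xi\|^2$, where $w$ runs over the unitaries of $\cn$.

Thus, if $\cn$ has a separating vector and $y_m\in\cn$ are contractions with $y_m^*y_m\to1$ weakly, then $w_m-y_m\to0$ strongly for some unitaries $w_m\in\cn$.
\end{lemma}

\begin{proof}By the Russo--Dye theorem $y$ is in the closed convex hull of the unitaries, so $\sup_w{\rm Re}\langle w\xi,y\xi\rangle\geq\|y\xi\|^2$. Now expand $\|w\xi-y\xi\|^2$. For the second part take $\xi$ separating.
\end{proof}

In the next lemma nothing is assumed to be separable.

\begin{lemma}\label{lift}Let $\alpha$ be a continuous action of $G$ on a C$^*$-algebra $D$, let $(\Phi,V)$ be a covariant representation on $\ck$ and let $S\subseteq D$. Suppose that $x\in\Phi(D)''$ commutes with $\Phi(S)$ and with all $V_g$. Then there is a net $(d_i)$ in $D$ with $\|d_i\|\leq\|x\|$ such that $\Phi(d_i)\to x$ in the strong* topology,
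$$\|[d_i,a]\|\to0\ \ (a\in S)\qquad\mbox{and}\qquad\|\alpha_g(d_i)-d_i\|\to0$$
uniformly on compact subsets of $G$. If $x$ is self-adjoint, the $d_i$ can be chosen self-adjoint.
\end{lemma}

\begin{proof}Let $\Phi'$ be the regular representation of $D$ induced from the universal representation $\pi_u$, that is, $(\Phi'(d)\zeta)(g)=\pi_u(\alpha_g^{-1}(d))\zeta(g)$. Regard $D$ as a subalgebra of $\cm=(\Phi\oplus\Phi')(D)''$. The action extends to $\cm$, where it is implemented by a strongly continuous unitary representation. Hence each $\alpha_f$ is a normal map on $\cm$.

For every bounded functional $\varphi$ on $D$ and every $f\in L^1(G)$ the functional $\varphi\circ\alpha_f$ extends normally to $\cm$, because for positive $\varphi$ and $f$ it is a vector functional of $\Phi'$. Call a bounded family $(y_j)$ in $D$ {\em equicontinuous} if $\sup_j\|\alpha_g(y_j)-y_j\|\to0$ as $g\to e$. For such a family $\sup_j\|\alpha_f(y_j)-y_j\|$ is as small as we wish for a suitable $f$. Consequently
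\begin{equation}\label{weak}\mbox{an equicontinuous net in $D$ which is weak* null in $\cm$ is weakly null in $D$.}\end{equation}

The restriction map $\cm\to\Phi(D)''$ is normal, equivariant and surjective. It therefore identifies $\Phi(D)''$ with $z\cm$ for an invariant central projection $z$. The element $\hat x\in z\cm$ that corresponds to $x$ is invariant and commutes with $S$. By the Kaplansky density theorem there is a net $(c_j)$ in $D$ converging weak* to $\hat x$, with $\|c_j\|\leq\|x\|$, and with $c_j$ self-adjoint if $x$ is. Fix $f\geq0$ with integral $1$ and put $c_j'=\alpha_f(c_j)$. This net is equicontinuous and converges weak* to $\alpha_f(\hat x)=\hat x$.

For $a\in S$ and $g\in G$ the nets $[c_j',a]$ and $\alpha_g(c_j')-c_j'$ are equicontinuous and weak* null in $\cm$, so by (\ref{weak}) they are weakly null in $D$. Thus
$$\big(\Phi(c_j')-x,\ ([c_j',a])_{a\in S},\ (\alpha_g(c_j')-c_j')_{g\in G}\big)$$
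converges weakly to $0$ in the product of ${\rm B}(\ck)$, with the strong* topology, and copies of $D$, with the norm topology. By the Hahn--Banach theorem there is a net $(d_i)$ of convex combinations of the $c_j'$ for which the convergence holds in the product topology itself. This net is again equicontinuous, so $\|\alpha_g(d_i)-d_i\|\to0$ uniformly on compact sets.
\end{proof}

\begin{lemma}\label{local}Let $P=(\pi,U)$ be a covariant representation on $\h$ and $\crr=\pi(A)''$. Let $\xi\in\h$ be a unit vector, $F\subseteq A$ finite, $C\subseteq G$ compact and $\varepsilon>0$. Then $P$ has an open neighborhood $\cw$ with the following property. For each unitary $w\in\crr$ with $w^*Pw\in\cw$ there is a self-adjoint $h\in A$ such that
$$\|[h,a]\|<\varepsilon\ \ (a\in F),\qquad\|\alpha_g(h)-h\|<\varepsilon\ \ (g\in C),\qquad\|\pi(e^{ih})\xi-w\xi\|<\varepsilon.$$
\end{lemma}

\begin{proof}Otherwise there are unitaries $w_n\in\crr$, none of which admits such an $h$, with $w_n^*Pw_n\to P$. In particular
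\begin{equation}\label{comm}\|[\pi(a),w_n]\eta\|\to0\quad\mbox{and}\quad\|[U_g,w_n]\eta\|\to0\qquad(a\in A,\ g\in G,\ \eta\in\h).\end{equation}
Let $D$ be the C$^*$-algebra of all equicontinuous bounded sequences in $A$, with the coordinatewise action of $G$. It contains $A$ as the constant sequences. Both $D$ and $G$ act coordinatewise, through $\pi$ and $U$, on the ultrapower of $\h$ along a free ultrafilter on $\mathbb{N}$. The vectors with continuous $G$-orbits form a closed subspace $\ck\supseteq\h$, invariant under $D$ and $G$. We obtain a covariant representation $(\Phi,V)$ of $D$ on $\ck$. Put $\cn=\Phi(D)''$.

Choose contractions $a_n\in A$ with $\pi(a_n)-w_n\to0$ strongly. Fix $f\geq0$ with integral $1$ and let $y=\Phi((\alpha_f(a_n))_n)$. For $\eta\in\h$ and $g\in G$ we have $\|U_g\pi(a_n)U_g^*\eta-w_n\eta\|\to0$ by (\ref{comm}), so dominated convergence gives
$$y\eta=(w_n\eta)_n\qquad(\eta\in\h).$$
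Hence $y$ is isometric on $\h$, and by (\ref{comm}) the operators $[\Phi(a),y]$ ($a\in A$) and $V_gyV_g^*-y$ vanish on $\h$. They belong to $\cn$, so they vanish on $[\cn'\h]$. The projection $p$ onto this subspace lies in $\cn$. It commutes with $\Phi(A)$ and $V(G)$, since these leave $\h$ invariant, $\Phi(A)$ commutes with $\cn'$ and $V(G)$ normalizes $\cn'$. It follows that
$$yp\in\cn_0:=\cn\cap\Phi(A)'\cap V(G)'.$$

As $yp\xi=y\xi$ is a unit vector, Lemma \ref{rd} and the spectral theorem give a self-adjoint $k\in\cn_0$ with $\|e^{ik}\xi-y\xi\|<\varepsilon$. Apply Lemma \ref{lift} to $k$. The exponential is strongly continuous on bounded sets, so there is a self-adjoint $d=(h_n)\in D$ such that $\|[d,a]\|<\varepsilon$ for $a\in F$, $\|\alpha_g(d)-d\|<\varepsilon$ for $g\in C$, and $\|\Phi(e^{id})\xi-y\xi\|<\varepsilon$. The last norm is the limit of $\|\pi(e^{ih_n})\xi-w_n\xi\|$ along the ultrafilter. So for some $n$ the element $h_n$ has all three properties with respect to $w_n$, a contradiction.
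\end{proof}

\begin{theorem}\label{crit}Let $P=(\pi,U)$ and $Q=(\sigma,V)$ be covariant representations of $(A,\alpha)$ on $\h$ with $\pi(A)''=\sigma(A)''=\crr$. The following statements are equivalent:

(i) Each of $P$, $Q$ is a limit of conjugates of the other by unitaries of $\crr$.

(ii) $Q=u(P\circ\gamma)u^*$ for some $\gamma\in\ai(A,\alpha)$ and some unitary $u\in\crr$.
\end{theorem}

\begin{proof}(ii)$\Rightarrow$(i) If $(v_t)$ is a path for $\gamma$, the conjugates of $P$ by $u\pi(v_t)$ converge to $Q$. Since (ii) is symmetric in $P$ and $Q$, this proves (i).

(i)$\Rightarrow$(ii) Passing to infinite multiples, we may assume that $\crr$ has a separating unit vector $\xi$. Fix a metric on the space of covariant representations, a dense sequence $(a_j)$ in $A$ and increasing compact sets $C_n$ whose interiors cover $G$. We will construct unitaries $u_n\in\crr$ and $v_n\in A$. We denote by $P_n=(\pi_n,U^{(n)})$ the conjugate of $P$ by $u_n\pi(v_n)$ if $n$ is even, and the conjugate of $Q$ by $u_n\sigma(v_n)$ if $n$ is odd.

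Once $u_n$ and $v_n$ are known, choose $0<\varepsilon_n\leq2^{-n}$ so small that each unitary $s\in\crr$ with $\|s\xi-\xi\|<\varepsilon_n$ satisfies $\|su_n\xi-u_n\xi\|<2^{-n}$. This is possible because $\xi$ is separating. Let $\cw_n$ be a neighborhood of $P_n$, of diameter less than $2^{-n}$, given by Lemma \ref{local} for $\xi$, $C_n$, $\varepsilon_n$ and
$$F_n=\{a_j,\ v_n^*a_jv_n:\ j\leq n\}.$$
We will arrange that $P_{n+1}\in\cw_n$ for all $n$.

To start, put $u_0=1$ and $v_0=v_1=1$, and use (i) to choose $u_1$ with $P_1\in\cw_0$. Suppose that $P_n$ and $P_{n+1}\in\cw_n$ have been constructed. The set $\cw_n\cap\cw_{n+1}$ is a neighborhood of $P_{n+1}$, so by (i) it contains $w^*P_nw$ for some unitary $w\in\crr$. Let $h_n$ be given by Lemma \ref{local} for this $w$, and set
$$s=w^*\pi_n(e^{ih_n}),\qquad u_{n+2}=su_n,\qquad v_{n+2}=v_ne^{-ih_n}.$$
For even $n$ we have $w^*=su_n\pi(v_ne^{-ih_n}v_n^*)u_n^*$, hence $w^*u_n\pi(v_n)=u_{n+2}\pi(v_{n+2})$. For odd $n$ the same holds with $\sigma$ in place of $\pi$. Thus $P_{n+2}=w^*P_nw\in\cw_{n+1}$, which completes the induction.

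Since $\|s^*\xi-\xi\|=\|s\xi-\xi\|<\varepsilon_n$, both $\|(u_{n+2}-u_n)\xi\|$ and $\|(u_{n+2}^*-u_n^*)\xi\|$ are less than $2^{-n}$. Hence $(u_{2n})$ and $(u_{2n+1})$ converge in the strong* topology to unitaries $u,u'\in\crr$. Further, if $v=v_ne^{-ith_n}$ with $0\leq t\leq1$, then for $j\leq n$ and $g\in C_n$ each of the norms
$$\|va_jv^*-v_na_jv_n^*\|,\qquad\|v^*a_jv-v_n^*a_jv_n\|,\qquad\|v\alpha_g(v^*)-v_n\alpha_g(v_n^*)\|$$
is less than $2^{-n}$. Concatenate these arcs for even $n$. Along the resulting path $\Ad v$ and $\Ad v^*$ converge pointwise, necessarily to mutually inverse automorphisms, and $v\alpha_g(v^*)$ converges uniformly on compact sets. So the path defines an element $\gamma\in\ai(A,\alpha)$. In the same way the odd arcs define $\gamma'\in\ai(A,\alpha)$.

Now $P_{2n}\to u(P\circ\gamma)u^*$ and $P_{2n+1}\to u'(Q\circ\gamma')u'^*$. The two limits coincide, because the distance between $P_n$ and $P_{n+1}$ is less than $2^{-n}$. Therefore (ii) holds with $\gamma\gamma'^{-1}$ and $u'^*u$.
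\end{proof}

\begin{re}\label{compact}If $G$ is compact, then $\gamma$ in (ii) can be taken of the form $(\beta,1)$, with a path in the fixed point algebra $A^\alpha$. In particular $\beta$ then commutes with $\alpha$.

Indeed, let $(v_t)$ be a path for $\gamma$ and put $w_t=v_T^*v_{T+t}$. If $T$ is large, the unitaries $c_{t,g}=\alpha_g(w_t)w_t^*$ satisfy $\|c_{t,g}-1\|\leq1/2$ for all $t$ and $g$, and they converge uniformly in $g$ as $t\to\infty$. With $n_t=\int c_{t,g}\,dg$, the element $n_tw_t=\int\alpha_g(w_t)\,dg$ is invariant and invertible. Its unitary part is $w_t'=r_tw_t\in A^\alpha$, where $r_t=(n_tn_t^*)^{-1/2}n_t$ converges to a unitary $r$. Thus $w_0'=1$ and $v_{T+t}=v_Tr_t^*w_t'$. Hence $(w_t')$ defines an element $(\beta,1)$, and $P\circ\gamma$ is the conjugate of $P\circ(\beta,1)$ by $\pi(v_Tr^*)$.
\end{re}

For $\crr={\rm B}(\h)$ we obtain an equivariant form of the theorem of \cite{KOS}, with no hypothesis on the action. (For flows this question belongs to the work of Kishimoto mentioned in the introduction, and we claim no novelty in that case.)

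\begin{co}\label{kos}Let $P=(\pi,U)$ and $Q=(\sigma,V)$ be covariant representations with $\pi$ and $\sigma$ irreducible. Then $Q$ is unitarily equivalent to $P\circ\gamma$ for some $\gamma\in\ai(A,\alpha)$ if and only if $\pi\times U$ and $\sigma\times V$ have the same kernel in $A\rtimes_\alpha G$.

If $G$ is compact and $P$, $Q$ are the GNS representations of invariant pure states $\omega$, $\rho$, this holds if and only if $\rho=\omega\circ\beta$ for some $\beta\in\ai(A)$ with a path in $A^\alpha$.
\end{co}

\begin{proof}Condition (i) of Theorem \ref{crit} implies that the kernels are equal. Conversely, two irreducible representations of the separable algebra $B=A\rtimes_\alpha G$ with the same kernel are equivalent if one of the ranges contains a nonzero compact operator. Otherwise they are approximately unitarily equivalent by Voiculescu's theorem \cite[II.5]{D}. In both cases we may assume that they act on one space and that each is a point-norm limit of unitary conjugates of the other. For $x\in B$ we have $U_g(\pi\times U)(x)=(\pi\times U)(\delta_gx)$, where $g\mapsto\delta_gx\in B$ is norm continuous, and $\pi(a)(\pi\times U)(x)=(\pi\times U)(ax)$. Together with nondegeneracy this gives condition (i), and the theorem applies.

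In the compact case, equality of the kernels and Remark \ref{compact} give $\rho(a)=\langle\pi(\beta(a))\eta,\eta\rangle$, where $\eta$ is a $U$-invariant unit vector and $\beta$ has a path in $A^\alpha$. If $q$ is the projection onto the invariant vectors, then $q\pi(a)q=\pi(\int\alpha_g(a)\,dg)q$, so $A^\alpha$ acts irreducibly on the range of $q$. By the Kadison transitivity theorem $\eta=\pi(e^{ih})\xi_\omega$ for a self-adjoint $h\in A^\alpha$. Thus $\rho=\omega\circ\Ad e^{-ih}\circ\beta$. Conversely, if $\rho=\omega\circ\beta$ with $\beta$ as stated, then $Q$ is equivalent to $P\circ(\beta,1)$.
\end{proof}

\section{The case of injective von Neumann algebras}

{\em In this section $A$ is simple and infinite-dimensional, $\crr$ is properly infinite and in standard form on $\h$, and $\theta$ is a continuous action of $G$ on $\crr$, implemented by the canonical unitary representation $T$.}

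Let $X$ be the set of all covariant representations $(\pi,U)$ of $(A,\alpha)$ on $\h$ such that
$$\pi(A)\subseteq\crr\qquad\mbox{and}\qquad c_g:=U_gT_g^*\in\crr\quad(g\in G).$$
This set is closed, hence a Polish space. An element of $X$ is the same thing as an embedding $\pi:A\to\crr$ together with a $\theta$-cocycle $c$ satisfying $\pi\circ\alpha_g=\Ad c_g\circ\theta_g\circ\pi$. Let $X_d$ consist of those elements for which $\pi(A)''=\crr$. By the {\em orbit} of $P\in X$ we mean the set of its conjugates by unitaries of $\crr$.

We call $(\crr,\theta)$ {\em amenable} if $\crr$ is injective and there is a net of compactly supported norm continuous functions $f$ from $G$ into the center $\cz$ of $\crr$ such that
\begin{equation}\label{amen}\int f(g)^*f(g)\,dg=1\qquad\mbox{and}\qquad\int f(g)^*\theta_h(f(h^{-1}g))\,dg\to1\end{equation}
weak*, uniformly for $h$ in compact sets. If $G$ is amenable, scalar functions with this property exist. If $G$ is discrete, then by theorems of Anantharaman-Delaroche (\cite[Section 4]{AD1}, \cite[Th\'eor\`eme 3.3]{AD2}) $(\crr,\theta)$ is amenable if and only if $\crr\rtimes_\theta G$ is injective. (If one only has $\sum f(g)^*f(g)\leq1$, replace $f$ by $|f|$ and increase $f(e)$.)

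For an irreducible representation $\pi_0$ of $A$ on $\h_0$, let $\tilde\pi_0$ be the representation on $\cl=L^2(G,\h_0)$ given by $(\tilde\pi_0(a)\zeta)(g)=\pi_0(\alpha_g^{-1}(a))\zeta(g)$. We call $\pi_0$ {\em free} if
$$\tilde\pi_0(A)''=L^\infty(G)\,\overline\otimes\,{\rm B}(\h_0).$$
For discrete $G$ this means that the representations $\pi_0\circ\alpha_g$ are mutually inequivalent. For abelian $G$ such representations are studied in \cite{K3}.

Since $\pi_0$ is faithful and its range contains no nonzero compact operator, the matrix form of Glimm's lemma \cite[II.5.2]{D} applies. It says that each unital completely positive map $A\to{\rm M}_n(\bc)$ is a point-norm limit of maps $v^*\pi_0(\cdot)v$, where $v:\bc^n\to\h_0$ is an isometry.

An operator $d:\h\to\ck\otimes\h$ will be called a {\em column} if $dy=(1\otimes y)d$ for all $y\in\crr'$.

\begin{lemma}\label{semi}Suppose that $\crr$ is injective and $\pi:A\to\crr$ is a $*$-homomorphism. There are nets of isometric columns $d_i:\h\to\h_0\otimes\h$ and linear contractions $\kappa_i:\crr\to{\rm B}(\h_0)$ such that, in the weak* topology,
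$$d_i^*(\pi_0(a)\otimes1)d_i\to\pi(a)\ \ (a\in A)\qquad\mbox{and}\qquad d_i^*(\kappa_i(x)\otimes1)d_i\to x\ \ (x\in\crr).$$
\end{lemma}

\begin{proof}Injective algebras are semidiscrete \cite[Section 9.3]{BO}. So the identity of $\crr$ is a point-weak* limit of compositions $\nu\circ\mu$ of unital completely positive maps $\mu:\crr\to{\rm M}_n(\bc)$ and $\nu:{\rm M}_n(\bc)\to\crr$. Write the positive matrix $[\nu(e_{jk})]$ as $m^*m$ with $m\in{\rm M}_n(\crr)$. Choose isometries $s_1,\ldots,s_n\in\crr$ with orthogonal ranges and put $(r_1,\ldots,r_n)=(s_1,\ldots,s_n)m$. Then $r_j^*r_k=\nu(e_{jk})$, so the column $r:\h\to\bc^n\otimes\h$ with entries $r_j$ satisfies $r^*(z\otimes1)r=\nu(z)$ for $z\in{\rm M}_n(\bc)$.

By Glimm's lemma choose an isometry $v:\bc^n\to\h_0$ such that $v^*\pi_0(\cdot)v$ approximates $\mu\circ\pi$ on a given finite set. For $d=(v\otimes1)r$ and $\kappa(x)=v\mu(x)v^*$ we have $d^*(\pi_0(a)\otimes1)d=\nu(v^*\pi_0(a)v)$ and $d^*(\kappa(x)\otimes1)d=\nu(\mu(x))$.
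\end{proof}

Let $\lambda$ be the left translation on $\cl$. Then $\tilde P=(\tilde\pi,\tilde U):=(\tilde\pi_0\otimes1,\lambda\otimes T)$ is a covariant representation on $\cl\otimes\h$. If $(\ell_j)$ is an orthonormal basis of $\cl$ and $s_j\in\crr$ are isometries with $\sum s_js_j^*=1$, then
\begin{equation}\label{W}W\eta=\sum_j\ell_j\otimes s_j^*\eta\qquad(\eta\in\h)\end{equation}
defines a unitary column. The operators $W^*\tilde\pi(a)W$ and $W^*\tilde U_gWT_g^*$ commute with $\crr'$, hence $P_0:=W^*\tilde PW\in X$. The orbit of $P_0$ does not depend on the choice of the unitary column $W$.

\begin{theorem}\label{exist}Suppose that $(\crr,\theta)$ is amenable and that $\pi_0$ is a free irreducible representation of $A$. Then the orbit of $P_0$ is dense in $X$, and $X_d$ is a dense $G_\delta$ subset of $X$. In particular $X_d\neq\emptyset$.
\end{theorem}

\begin{proof}For a nonempty relatively weak* open subset $N$ of the unit ball of $\crr$, let $X_N$ be the set of all $(\pi,U)\in X$ such that $\pi(a)\in N$ for some contraction $a\in A$. This set is open. By the Kaplansky density theorem $X_d$ is the intersection of the sets $X_N$, where $N$ runs over a countable base. By Baire's theorem it therefore suffices to show that each neighborhood of each $P=(\pi,U)\in X$ contains an element of the orbit of $P_0$ that lies in $X_N$.

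By convolution we can find $x\in N$ such that $g\mapsto U_g^*xU_g$ is norm continuous. Let $f$ be one of the functions in (\ref{amen}), and let $d=d_i$ and $\kappa=\kappa_i$ be as in Lemma \ref{semi}. The automorphisms $\Ad U_g$ and $\Ad T_g$ agree on $\crr'$, so $d(g):=(1\otimes T_g)dU_g^*$ is an isometric column for each $g$. Hence
$$(Y\eta)(g)=d(g)f(g)\eta$$
defines an isometric column $Y:\h\to L^2(G,\h_0\otimes\h)=\cl\otimes\h$.

From $(1\otimes T_h)d(h^{-1}g)=d(g)U_h$ and $\Ad U_h|\cz=\theta_h|\cz$ we get
\begin{equation}\label{YU}Y^*\tilde U_hY=\Big(\int f(g)^*\theta_h(f(h^{-1}g))\,dg\Big)U_h.\end{equation}
For a bounded continuous function $y:G\to{\rm B}(\h_0)$, regarded as an operator on $\cl$, we have
\begin{equation}\label{Yy}\langle Y^*(y\otimes1)Y\eta,\eta'\rangle=\int\big\langle d^*(y(g)\otimes1)d\,U_g^*f(g)\eta,\ U_g^*f(g)\eta'\big\rangle\,dg.\end{equation}

First fix $f$ so that, by (\ref{amen}) and (\ref{YU}), $Y^*\tilde U_hY$ is weakly as close as we wish to $U_h$, uniformly for $h$ in a given compact set. This choice does not depend on $i$.

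Next, the maps in Lemma \ref{semi} are contractions. So the convergence there is uniform when $a$, $x$ and the testing vectors range over norm compact sets. Since $f$ has compact support, we may pass to the limit over $i$ under the integral in (\ref{Yy}), both for $y(g)=\pi_0(\alpha_g^{-1}(a))$ and for $y_i(g)=\kappa_i(U_g^*xU_g)$. As $f$ takes values in $\cz$, this gives
$$Y^*\tilde\pi(a)Y\to\pi(a)\ \ (a\in A)\qquad\mbox{and}\qquad Y^*(y_i\otimes1)Y\to x$$
weakly. Fix $i$ so that the first approximation is as good as we wish on a given finite subset of $A$, and so that $Y^*(y_i\otimes1)Y\in N$.

Since $\pi_0$ is free, the contraction $y_i$ belongs to $\tilde\pi_0(A)''$. By the Kaplansky density theorem there is a contraction $a_0\in A$ with $Y^*\tilde\pi(a_0)Y\in N$.

Finally, $W^*Y$ is an isometry in $\crr$. By Lemma \ref{rd} there are unitaries $w_m\in\crr$ with $Ww_m\to Y$ strongly. Then $w_m^*W^*zWw_m\to Y^*zY$ weakly, uniformly for $z$ in the unit ball of ${\rm B}(\cl\otimes\h)$. For large $m$ the element $w_m^*P_0w_m$ therefore lies in $X_N$ and in the given neighborhood of $P$.
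\end{proof}

For the rest of the section $G$ is countable and discrete, and $\alpha$ is {\em outer}, that is, $\alpha_g$ is not inner for $g\neq e$. We will use Kishimoto's lemma \cite[Lemma 1.1]{K1}: if $\beta$ is an outer automorphism of a simple C$^*$-algebra $A$, $a\in A$ and $B$ is a nonzero hereditary subalgebra, then $\inf\{\|xa\beta(x)\|:\,x\in B_+,\ \|x\|=1\}=0$. We combine it with excision of pure states \cite{AAP}.

\begin{lemma}\label{exc}There are a pure state $\varphi$ on $A$ and positive contractions $e_k\in A$ with $\varphi(e_k)=1$ such that
$$\|e_k(a-\varphi(a)1)e_k\|\to0\quad\mbox{and}\quad\|e_ka\alpha_g(e_k)\|\to0\qquad(a\in A,\ g\neq e).$$
The GNS representation of $\varphi$ is free.
\end{lemma}

\begin{proof}Let $(a_n,g_n)_{n\geq1}$ list, each infinitely often, all pairs from a countable dense subset of $A$ and $G\setminus\{e\}$. Starting with $x_0=1$, we construct positive elements $x_n$ of norm one such that the hereditary subalgebra $B_n=\{y:\,x_ny=yx_n=y\}$ is nonzero, $x_n\in B_{n-1}$ and $\|x_na_n\alpha_{g_n}(x_n)\|<1/n$. Kishimoto's lemma gives a positive $x\in B_{n-1}$ of norm one that satisfies the inequality, and we take $x_n=\min\{1,(1+\delta)x\}$ for a small $\delta>0$. (If $G$ is trivial, put $x_n=1$.) The norms $\|x_na\alpha_g(x_n)\|$ decrease with $n$, hence they tend to $0$ for all $a\in A$ and $g\neq e$.

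The states with value $1$ at $x_n$ form a decreasing sequence of nonempty closed faces. So there is a pure state $\varphi$ with $\varphi(x_n)=1$ for all $n$. Let $L$ be its left kernel, let $h$ be a strictly positive contraction in $L\cap L^*$ and put $e_k=(1-h)^k$. Then $\varphi(e_k)=1$ and $\|le_k\|\to0$ for each $l\in L$. The first relation follows from $\ker\varphi=L+L^*$. Since $1-x_n\in L$, we also have $\limsup_k\|e_ka\alpha_g(e_k)\|\leq\|x_na\alpha_g(x_n)\|$ for each $n$, which gives the second.

Let $\zeta$ be the cyclic vector of $\pi_\varphi$, and suppose that $\pi_\varphi\circ\alpha_g=\Ad w\circ\pi_\varphi$ for a unitary $w$ and some $g\neq e$. Then $\pi_\varphi(\alpha_g(e_k))w\zeta=w\zeta$, so $|\langle\pi_\varphi(a)w\zeta,\zeta\rangle|\leq\|e_ka\alpha_g(e_k)\|\to0$ for all $a$. This is impossible, since $\zeta$ is cyclic.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}Let $\alpha$ be an outer action of a countable group $G$ on a simple separable infinite-dimensional C$^*$-algebra $A$. Let $\theta$ be an action of $G$ on a properly infinite von Neumann algebra $\crr$ with separable predual such that $\crr\rtimes_\theta G$ is injective. (For amenable $G$ this just means that $\crr$ is injective.)

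(i) There are a $*$-homomorphism $\pi:A\to\crr$ with weak* dense range and a $\theta$-cocycle $c$ such that $\pi\circ\alpha_g=\Ad c_g\circ\theta_g\circ\pi$ for all $g\in G$.

(ii) If $(\sigma,c')$ is another such pair, then there are $(\beta,b)\in\ai(A,\alpha)$ and a unitary $u\in\crr$ such that
$$\sigma=\Ad u\circ\pi\circ\beta\qquad\mbox{and}\qquad c_g'=u\,\pi(b_g)\,c_g\,\theta_g(u^*)\quad(g\in G).$$
\end{theorem}

\begin{proof}Let $\varphi$ and $e_k$ be as in Lemma \ref{exc}, and let $\pi_0=\pi_\varphi$, with cyclic vector $\zeta$. Part (i) follows from Theorem \ref{exist}. Part (ii) will follow from Theorem \ref{crit} once we know that every orbit in $X$ is dense. By Theorem \ref{exist} it suffices to show that $P_0$ is in the closure of the orbit of an arbitrary $P=(\pi,U)\in X$.

Let $a\in A$ be positive and nonzero, and let $q$ be the support projection of $\pi(a)$. By simplicity $1=\sum_{j=1}^nx_j^*ax_j$ for some $x_j\in A$, so $1$ is subequivalent in ${\rm M}_n(\crr)$ to the direct sum of $n$ copies of $q$. As $\crr$ is properly infinite, $zq$ is infinite for each nonzero central projection $z$. Hence $q\sim1$ by \cite[6.3.5]{KR}. Applying this to $a=(e_k-1+1/k)_+$, we obtain isometries $t_k\in\crr$ with $\|\pi(e_k)t_k-t_k\|\leq1/k$.

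Put $\ell_0=\delta_e\otimes\zeta\in\cl$ and define $E:\h\to\cl\otimes\h$ by $E\eta=\ell_0\otimes\eta$. The operator $t_k^*\pi(a)U_gt_k$ differs from $t_k^*\pi(e_ka\alpha_g(e_k))U_gt_k$ by at most $2\|a\|/k$. So Lemma \ref{exc} gives, in norm,
\begin{equation}\label{tk}t_k^*\pi(a)U_gt_k\to\delta_{g,e}\varphi(a)1=E^*\tilde\pi(a)\tilde U_gE\qquad(a\in A,\ g\in G).\end{equation}

Since $\pi_0(A)\zeta=\h_0$, the space $\cl$ has an orthonormal basis of the form $\ell_j=\tilde\pi_0(a_j)\lambda_{g_j}\ell_0$ ($j\geq1$). Use this basis in (\ref{W}). The partial sums of (\ref{W}) are then
$$W_m=\sum_{j=1}^m\tilde\pi(a_j)\tilde U_{g_j}E\,T_{g_j}^*s_j^*.$$
We compare them with
$$y_{m,k}=\sum_{j=1}^m\pi(a_j)U_{g_j}t_k\,T_{g_j}^*s_j^*,$$
which belong to $\crr$ because $U_gt_kT_g^*=(U_gT_g^*)\theta_g(t_k)$. By covariance each product $U_{g_i}^*\pi(a_i^*a)U_g\pi(a_j)U_{g_j}$ equals $\pi(a')U_{g'}$ for some $a'$ and $g'$, and the same identity holds for $(\tilde\pi,\tilde U)$. Hence (\ref{tk}) implies that
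$$\lim_k\|y_{m,k}^*\pi(a)U_gy_{m,k}-W_m^*\tilde\pi(a)\tilde U_gW_m\|=0\qquad(a\in A,\ g\in G).$$
In particular $\lim_k\|y_{m,k}\|=\|W_m\|=1$.

Now $W_m\to W$ strongly, $A$ is separable and $G$ is countable. So, if $k(m)$ grows fast enough, the contractions $y_m=y_{m,k(m)}/\|y_{m,k(m)}\|$ satisfy
$$y_m^*\pi(a)U_gy_m\to W^*\tilde\pi(a)\tilde U_gW$$
weakly for all $a$ and $g$. In particular $y_m^*y_m\to1$, so by Lemma \ref{rd} we may replace the $y_m$ by unitaries $w_m\in\crr$. This means that $w_m^*Pw_m\to P_0$.
\end{proof}

Actions $\theta$ on $\crr$ and $\theta'$ on $\crr'$ are {\em cocycle conjugate} if some isomorphism between the two algebras carries $\theta'$ to $(\Ad c_g\circ\theta_g)_g$ for a $\theta$-cocycle $c$. (In this sentence $\crr'$ is any von Neumann algebra, not the commutant.) Write $\pi=\pi_f\oplus\pi_\infty$ for the decomposition of a representation according to the finite and the properly infinite part of $\pi(A)''$. If $\pi$ is covariant, so are both parts.

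\begin{co}\label{class}Let $A$ and $\alpha$ be as in Theorem \ref{main}, and suppose that $A\rtimes_\alpha G$ is nuclear (for example, $A$ is nuclear and $G$ is amenable). For covariant representations $(\pi,U)$ and $(\sigma,V)$ on separable spaces the following are equivalent:

(i) $\sigma$ is quasi-equivalent to $\pi\circ\beta$ for some $(\beta,b)\in\ai(A,\alpha)$.

(ii) $\pi_f$ and $\sigma_f$ are quasi-equivalent, and the actions of $G$ on $\pi_\infty(A)''$ and $\sigma_\infty(A)''$ are cocycle conjugate.

The cocycle conjugacy classes that occur are exactly those of the actions on properly infinite algebras with separable predual and injective crossed product. If $G$ is finite, $\beta$ can be chosen to commute with $\alpha$.
\end{co}

\begin{proof}If $\pi_f\neq0$, it is quasi-equivalent to the GNS representation of a tracial state. Elements of $\ai(A)$ fix all traces, so $\pi_f\circ\beta$ is always quasi-equivalent to $\pi_f$.

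If (i) holds, the isomorphism $\sigma_\infty(a)\mapsto\pi_\infty(\beta(a))$ is a cocycle conjugacy with the cocycle $\pi_\infty(b_g)$. This gives (ii).

The algebra $\pi_\infty(A)''\rtimes G$ is generated by a representation of $A\rtimes_\alpha G$, hence it is injective. If (ii) holds and $\Theta:\sigma_\infty(A)''\to\pi_\infty(A)''$ is a cocycle conjugacy with a cocycle $c$, then (i) follows by applying Theorem \ref{main}(ii) to $(\pi_\infty,1)$ and $(\Theta\circ\sigma_\infty,c)$. The remaining statements follow from Theorem \ref{main}(i) and Remark \ref{compact}.
\end{proof}

\begin{ex}Two actions of $G$ on ${\rm B}(\ell^2)$ are cocycle conjugate if and only if the projective representations that implement them have the same class in $H^2(G,\mathbb{T})$. So, for a finite group acting on a half-infinite spin chain, invariant type I factor states with the same class become quasi-equivalent after an automorphism with a path in $A^\alpha$. This is the substance of Ogata's theorem \cite{O}. Corollary \ref{class} gives the corresponding classification for all invariant states, including those of types II and III.
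\end{ex}

\begin{re}Outerness is necessary for Theorem \ref{main}(i): if $\alpha_g$ is inner, then so is $\theta_g$, which excludes the translation action on $\ell^\infty(G)\,\overline\otimes\,{\rm B}(\ell^2)$. Part (ii) does not extend to non-discrete groups, since the kernel in $A\rtimes_\alpha G$ is then a further invariant. For the gauge action of $\mathbb{T}$ on the CAR algebra it distinguishes the vacuum from the fully occupied state.
\end{re}

\section{Automorphisms and elementary maps}

In this section $G$ is trivial and $A$ need not be simple. Two $*$-homomorphisms $\pi,\sigma:A\to\crr$ {\em have the same rank} if the support projections of $\pi(a)$ and $\sigma(a)$ are equivalent in $\crr$ for each $a\in A_+$. For a factor of type III this means that $\ker\pi=\ker\sigma$. Ciuperca, Giordano, Ng and Niu \cite{CGNN} proved that, if $\crr$ is injective and $\pi$, $\sigma$ have the same rank, then each is a point-weak* limit of conjugates of the other by unitaries of $\crr$ (see also the introduction of \cite{HW}). Together with Theorem \ref{crit} this removes simplicity, nuclearity and the restriction on the type from the unital case of the theorem of Giordano and Ng.

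\begin{theorem}\label{rank}Let $\crr$ be injective and let $\pi,\sigma:A\to\crr$ be $*$-homomorphisms with weak* dense ranges. Then $\sigma=\Ad u\circ\pi\circ\beta$ for some $\beta\in\ai(A)$ and some unitary $u\in\crr$ if and only if $\pi$ and $\sigma$ have the same rank.
\end{theorem}

\begin{proof}Only necessity remains to be shown. For $a\in A_+$ the element $\sigma(a)$ is a norm limit of unitary conjugates of $\pi(a)$. If $x,y\geq0$ and $\|x-y\|<r$, then the spectral subspace of $x$ for $(r,\infty)$ meets $\ker y$ trivially. Hence the spectral projection of $\sigma(a)$ for $(1/n,\infty)$ is subequivalent to the support $q$ of $\pi(a)$ for each $n$. The supremum of this increasing sequence is also subequivalent to $q$, as one sees by treating the finite and the properly infinite part of $q$ separately. By symmetry the two supports are equivalent.
\end{proof}

For a state $\omega$ let $\crr_\omega=\pi_\omega(A)''$ and let $\bar\omega$ be the normal extension of $\omega$ to $\crr_\omega$. The next corollary determines which factor states can be reached from $\omega$ by automorphisms, in the norm topology.

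\begin{co}\label{dist}Let $\omega$ and $\rho$ be states on $A$ such that $\crr_\omega$ and $\crr_\rho$ are injective factors. Then
$$\inf_{\beta\in\ai(A)}\|\omega\circ\beta-\rho\|=\inf_\Theta\|\bar\omega\circ\Theta-\bar\rho\|,$$
where $\Theta$ runs over the isomorphisms $\crr_\rho\to\crr_\omega$ for which $\Theta\circ\pi_\rho$ and $\pi_\omega$ have the same rank, and the infimum of the empty set is $2$.

If both factors are of type ${\rm III}_1$, then $\rho$ is in the norm closure of $\omega\circ\ai(A)$ if and only if $\rho$ is in the weak* closure of $\omega\circ\ea$ and $\omega$ is in the weak* closure of $\rho\circ\ea$.
\end{co}

\begin{proof}If $\|\omega\circ\beta-\rho\|<2$, these two factor states are not disjoint. So $\Theta\circ\pi_\rho=\pi_\omega\circ\beta$ for an isomorphism $\Theta$. It is admissible by Theorem \ref{rank}, and $\|\bar\omega\circ\Theta-\bar\rho\|=\|\omega\circ\beta-\rho\|$.

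Conversely, for an admissible $\Theta$ Theorem \ref{rank} gives $\Theta\circ\pi_\rho=\Ad u\circ\pi_\omega\circ\beta$. The unitary $u$ is a strong* limit of unitaries $\pi_\omega(e^{ih})$ with $h\in A$ self-adjoint. Hence $\bar\omega\circ\Theta\circ\pi_\rho$ is a norm limit of the states $\omega\circ\Ad e^{ih}\circ\beta$. This proves the formula.

For a factor state, $\|\omega|J\|$ is $0$ if $J\subseteq\ker\pi_\omega$ and $1$ otherwise. By \cite[Theorem 3.4]{M} the condition on $\ea$ therefore means that $\ker\pi_\omega=\ker\pi_\rho$. If the kernels differ, there is no admissible $\Theta$. If they agree, every isomorphism is admissible. An isomorphism exists by the uniqueness of the injective ${\rm III}_1$ factor \cite{H}, and the infimum is $0$ because each unitary orbit of normal states on such a factor is norm dense \cite{CS}.
\end{proof}

Injectivity cannot be omitted from Theorem \ref{rank}. The interchange of the two generators of the free group $\mathbb{F}_2$ preserves the trace of $C^*_r(\mathbb{F}_2)$, but it induces an outer automorphism of a full factor, and such an automorphism is not approximately inner. For many non-injective algebras, however, the maps in $\ea$ can take over the role of the rank.

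\begin{theorem}\label{elem}Suppose that $\crr\cong\crr\,\overline\otimes\,\cp$, where $\cp$ is a Powers factor of type III, and let $\pi,\sigma:A\to\crr$ be $*$-homomorphisms with weak* dense ranges. Then $\sigma=\Ad u\circ\pi\circ\beta$ for some $\beta\in\ai(A)$ and some unitary $u\in\crr$ if and only if $\sigma$ is in the point-weak* closure of $\pi\circ\ea$ and $\pi$ is in the point-weak* closure of $\sigma\circ\ea$.
\end{theorem}

\begin{proof}Necessity follows by approximating $u$ with unitaries $\pi(e^{ih})$, and by symmetry. For sufficiency, by Theorem \ref{crit} it is enough to show that $\pi\circ\psi$ is a point-weak* limit of unitary conjugates of $\pi$ whenever $\psi(x)=\sum_{i=1}^na_i^*xa_i$ is in $\ea$.

Let $\xi$ be the cyclic and separating vector of the product state that defines $\cp$. Since $\cp$ is the infinite tensor power of $(\cp,\xi)$, we may identify $\crr$ with $\crr\,\overline\otimes\,\bigotimes_{k\geq1}(\cp,\xi)$. Write $z^{(k)}$ for an operator $z$ acting on the $k$-th factor, and note that $z^{(k)}\to\langle z\xi,\xi\rangle1$ weakly. For $r,r'\in\cp'$, $y\in\crr$ and vectors $\eta,\eta'$ it follows that
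$$\langle yr^{(k)}\eta,r'^{(k)}\eta'\rangle=\langle y\eta,(r^*r')^{(k)}\eta'\rangle\to\langle r\xi,r'\xi\rangle\langle y\eta,\eta'\rangle.$$
Let $s_1,\ldots,s_n\in\cp$ be isometries with orthogonal ranges. Take for $\eta$ and $\eta'$ elementary tensors with almost all factors equal to $\xi$, and approximate $s_j\xi$ and $s_i\xi$ by vectors $r\xi$ and $r'\xi$. We conclude that $s_i^{(k)*}ys_j^{(k)}\to\delta_{ij}y$ weakly.

Hence the isometries $d_k=\sum_is_i^{(k)}\pi(a_i)$ satisfy $d_k^*\pi(x)d_k\to\pi(\psi(x))$ weakly for all $x\in A$. By Lemma \ref{rd} each $d_k$ is a strong limit of unitaries of $\crr$.
\end{proof}

\section{The case of flows}

A flow $\alpha$ on $A$ is {\em approximately inner} if there are self-adjoint $k_n\in A$ such that $\Ad e^{itk_n}(a)\to\alpha_t(a)$ for each $a\in A$, uniformly for $t$ in compact sets. Kishimoto \cite{K4} constructed approximately inner flows with full Connes spectrum on general C$^*$-algebras. To apply Theorem \ref{exist} we need a variant of his result, which we derive from Lemma \ref{lift}.

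\begin{lemma}\label{free}Let $A$ be simple and infinite-dimensional. Each irreducible representation $\pi_0$ of $A$ is free for some approximately inner flow.
\end{lemma}

\begin{proof}Fix a unit vector $\zeta\in\h_0$, with vector state $\varphi$. We first show the following. Given a finite set $F\subseteq A$, $p\in\br$, $n\in\mathbb{N}$ and $\delta>0$, there are a self-adjoint $h\in A$ and a contraction $y\in A$ such that
\begin{equation}\label{hy}\begin{gathered}\|[h,a]\|<\delta,\quad\|[y,a]\|<\delta\quad(a\in F),\\ \|\pi_0(e^{ith}ye^{-ith})\zeta-e^{ipt}\zeta\|<2^{-n}\quad(|t|\leq n).\end{gathered}\end{equation}

Let $\Phi$ be the coordinatewise representation of $\ell^\infty(A)$ on an ultrapower $\ck$ of $\h_0$. It is irreducible by the Kadison transitivity theorem. Glimm's lemma, applied to the maps $a\mapsto\varphi(a)1\in{\rm M}_m(\bc)$, shows that $\Phi|A$ contains $\pi_0$ with infinite multiplicity. Write the corresponding subspace as $\h_0\otimes\ck_0$, so that the constant vector $\zeta$ becomes $\zeta\otimes\ell$. Take $m>4^{n}$ and orthonormal vectors $\ell_1,\ldots,\ell_m\in\ck_0$ with $\ell=m^{-1/2}\sum\ell_j$. Let $e_{jk}$ be the associated matrix units and put
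$$\hat h=1\otimes\sum_{j=1}^mjp\,e_{jj},\qquad\hat y=1\otimes\sum_{j=1}^{m-1}e_{j+1,j},$$
extended by $0$ to $\ck$. These operators commute with $\Phi(A)$. Moreover $e^{it\hat h}\hat ye^{-it\hat h}=e^{ipt}\hat y$ and $\|\hat y\zeta-\zeta\|=m^{-1/2}<2^{-n}$.

Apply Lemma \ref{lift}, with the trivial group, to $\hat h$ and to $\hat y$, and then pass to a suitable coordinate. We get $h$ and $y$, with $\|h\|\leq m|p|$, which satisfy the commutator estimates and for which the last norm in (\ref{hy}) is as close as we wish to $m^{-1/2}$ on a prescribed finite set of values of $t$. This norm is a Lipschitz function of $t$ with constant $(2m+1)|p|$, so a sufficiently fine finite set gives (\ref{hy}).

Now let $(a_j)$ be dense in the unit ball of $A$, and let $(p_n)$ list each rational number infinitely often. Put $k_0=0$. Inductively choose $h_n$ and $y_n$ as in (\ref{hy}) for $p_n$, $\delta_n=2^{-n}/(n^2+n)$ and the set $F_n\cup\{k_{n-1}\}$, where $F_n=\{a_1,\ldots,a_n,y_1,\ldots,y_{n-1}\}$, and put $k_n=k_{n-1}+h_n$. For self-adjoint $h$ and $k$ we have $\|e^{it(h+k)}-e^{ith}e^{itk}\|\leq t^2\|[h,k]\|/2$. Using this with both orders of the factors, we get for $|t|\leq n$
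$$\|\Ad e^{itk_n}(a)-\Ad e^{itk_{n-1}}(a)\|\leq2^{-n}\quad(a\in F_n),$$
$$\|\Ad e^{itk_n}(y_n)-\Ad e^{ith_n}(y_n)\|\leq2^{-n}.$$
By the first inequality $\Ad e^{itk_n}$ converges to an approximately inner flow $\alpha$, and $\|\alpha_t(y_n)-\Ad e^{itk_n}(y_n)\|\leq2^{-n}$ for $|t|\leq n$. Hence
$$\|\pi_0(\alpha_t(y_n))\zeta-e^{ip_nt}\zeta\|\leq3\cdot2^{-n}\qquad(|t|\leq n).$$

The sequence $(\alpha_t(y_n))_n$ asymptotically commutes with $A$ and $\zeta$ is cyclic. So along those $n$ for which $p_n=p$ we have $\pi_0(\alpha_t(y_n))\to e^{ipt}1$ strongly, for each $t$. By dominated convergence $\tilde\pi_0(A)''$ contains the function $t\mapsto e^{-ipt}1$ for every rational $p$, hence it contains $L^\infty(\br)\otimes1$. Each operator in $\tilde\pi_0(A)'$ is therefore decomposable. Almost all its fibers are scalar, because $A$ is separable and $\pi_0$ is irreducible. Thus $\pi_0$ is free.
\end{proof}

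\begin{theorem}\label{flow}Let $A$ be a simple separable weak* dense C$^*$-subalgebra of a properly infinite injective von Neumann algebra $\crr$ with separable predual. For every flow $\theta$ on $\crr$ there is a strongly continuous $\theta$-cocycle $c$ such that the flow $\Ad c_t\circ\theta_t$ leaves $A$ invariant and restricts to an approximately inner flow on $A$. The conjugacy class of this restriction can be chosen independently of $\theta$.
\end{theorem}

\begin{proof}Let $\alpha$ be a flow given by Lemma \ref{free}. Since $\br$ is amenable, Theorem \ref{exist} gives $(\sigma,V)\in X_d$ for $\alpha$ and $\theta$. By Theorem \ref{main}(ii) for the trivial group, $\sigma(a)=u\beta(a)u^*$ for some $\beta\in\ai(A)$ and some unitary $u\in\crr$. The unitary group $u^*V_tu$ implements the approximately inner flow $\beta\alpha_t\beta^{-1}$ on $A$. The required cocycle is $c_t=u^*V_tuT_t^*=u^*(V_tT_t^*)\theta_t(u)\in\crr$.
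\end{proof}

Every cocycle perturbation of a modular group is the modular group of a faithful normal semifinite weight \cite[VIII.3.8]{T}. So we have the following consequence.

\begin{co}If $A$ and $\crr$ are as in Theorem \ref{flow}, then $\crr$ has a faithful normal semifinite weight whose modular group leaves $A$ invariant and is point-norm continuous and approximately inner on $A$.
\end{co}

\end{document}
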